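\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\title[Non-convergence of the modified K\"ahler-Ricci flow]{Convergence and non-convergence of the modified K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{maintheorem}{Main theorem}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\begin{document}

\begin{abstract}
Generalized Quasi-Einstein (GQE) metrics are solitons of the modified K\"ahler-Ricci flow $\partial_t\omega=-\Ric(\omega)+\mathbb H\Ric(\omega)$. It has been expected that a GQE metric attracts every invariant initial metric in its K\"ahler class. In this paper, we disprove this in every dimension $m\geq2$. We construct a smooth toric surface with two non-isometric GQE metrics in one K\"ahler class. On admissible bundles of dimension $m\geq3$, we construct solutions which are periodic modulo automorphisms and approach no GQE metric, although their class contains one. On the other hand, an admissible GQE metric always attracts all admissible initial metrics, smoothly and exponentially.
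\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
On a Fano manifold, Tian and Zhu proved that a K\"ahler-Ricci soliton $(\omega,X)$ is unique modulo automorphisms \cite{TZ00}, and that it is the limit of the K\"ahler-Ricci flow from every initial metric invariant under $\mathrm{Im}(X)$ \cite{TZ07}. Guan \cite{Guan95,Guan07} extended the soliton equation and the flow to any K\"ahler class $\Omega$ on a compact $m$-dimensional K\"ahler manifold $M$. Write $\mathbb H$ for the harmonic projection. A metric $\omega\in\Omega$ is Generalized Quasi-Einstein (GQE) if
\[
\Ric(\omega)-\mathbb H\Ric(\omega)=L_X\omega
\]
for a holomorphic vector field $X$. Such a metric moves by automorphisms under the modified K\"ahler-Ricci flow
\begin{equation}\label{flow}
\frac{\partial\omega_t}{\partial t}=-\Ric(\omega_t)+\mathbb H\Ric(\omega_t),
\end{equation}
which is also known as the pseudo-Calabi flow \cite{CZ13}. Takahashi \cite[Section 1]{Tak15} stated the expected extension of Tian-Zhu's theorem as follows.

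\begin{conjecture}
Suppose that $\Omega$ contains a GQE metric $(\omega,X)$. For every initial metric in $\Omega$ invariant under $\mathrm{Im}(X)$, the flow \eqref{flow} exists for all time and converges to $(\omega,X)$ in the sense of Cheeger-Gromov.
\end{conjecture}

Besides the Fano case, this holds for $m=1$ \cite{Ham88,Cho91}. Recently Chen-Cheng-Xu proved long time existence in general, and convergence when $\Omega$ contains a constant scalar curvature metric, which is the case $X=0$. We refer to Tian-Zheng \cite[Theorems 6.5 and 6.6]{TiZ26} for the attribution and a second proof. For $X\neq0$, the flow was studied under a symmetry ansatz by Guan \cite{Guan07} and Takahashi \cite{Tak15}, following Koiso \cite{Koi90}. The main theorem of \cite{Tak15} concerns admissible initial metrics on admissible projective bundles. It says that if a certain polynomial $P$ has exactly one root in $(-1,1)$ and the admissible data $\{x_a\}$ are small, then every convergent solution of the reduced equation on $[-1,1]$ converges exponentially in the uniform norm.

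In this paper, we show that the conjecture is false, even for classes with one root and arbitrarily small data. We also show that for admissible initial metrics it holds with no assumption other than the existence of an admissible GQE metric.

\begin{maintheorem}[Theorems \ref{thm:per}, \ref{thm:toric} and \ref{thm:conv}]\
\begin{enumerate}
\item For every $m\geq3$ and every sufficiently small $x>0$, there is an $m$-dimensional admissible bundle whose class $\Omega$ with admissible datum $x$ has the following properties. The polynomial $P$ has exactly one root in $(-1,1)$, and $\Omega$ contains an admissible GQE metric. However, $\Omega$ also contains a $U(1)$-invariant solution of \eqref{flow} which is periodic modulo automorphisms, and none of whose Cheeger-Gromov limits is GQE.
\item For every $m\geq2$, there is a smooth compact toric manifold of dimension $m$ with two non-isometric torus-invariant GQE metrics in the same K\"ahler class. Hence the conjecture fails in every dimension $m\geq2$.
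\item If an admissible class contains an admissible GQE metric, then from every admissible initial metric the flow converges to it modulo the $\mathbb C^*$-action, exponentially in $C^\infty(M)$.
\end{enumerate}
\end{maintheorem}

Both counterexamples come from the linearized equation on a $\mathbb{CP}^1$-bundle. For small $x$, each eigenfunction on the base gives two slow modes, which deform the metric on the base and the Hermitian metric on the line bundle. Their coupling is not symmetric when $X\neq0$. Over a flat base this leads to a Hopf bifurcation, and over a sphere it leads to a bifurcation of GQE metrics. We do not decide whether periodic solutions as in (1) exist on surfaces.

The paper is organized as follows. Section \ref{s2} fixes conventions. In Section \ref{s3}, we recall admissible bundles and study the linearized operator. Parts (1), (2) and (3) are proved in Sections \ref{s4}, \ref{s5} and \ref{s6} respectively.

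\section{Modified K\"ahler-Ricci flow}\label{s2}
We put $\Delta=\mathrm{tr}_\omega\ddb$, which is half the Riemannian Laplacian $\mathrm{div}\,\nabla$, and $\Scal=\mathrm{tr}_\omega\Ric$. The \textbf{Ricci potential} $\kappa$ is defined up to a constant by $\Delta\kappa=\Scal-\overline{\Scal}$. Its oscillation $\osc\kappa$ is an isometry invariant. The flow \eqref{flow} reads $\partial_t\omega_t=-\ddb\kappa_t$, and a smooth solution is determined by its initial value \cite{CZ13}. If $\kappa$ is a Killing potential, then $\omega$ is GQE. Pulling back by the flow of $\mathrm{Re}(X)$ turns an $\mathrm{Im}(X)$-invariant solution of \eqref{flow} into a solution of
\begin{equation}\label{flowX}
\frac{\partial\omega_t}{\partial t}=-\ddb\kappa_t+L_X\omega_t .
\end{equation}

Let $h$ be a Killing potential of $\omega$, and let $\psi$ be invariant under the corresponding Killing field. The Killing potential of this field for $\omega_\psi=\omega+\ddb\psi$ is $h_\psi=h+\frac12\nabla h\cdot\nabla\psi$. The derivative of $\psi\mapsto\Scal(\omega_\psi)-\Delta_\psi h_\psi$ at $0$ is $-\cL$, where
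\begin{equation}\label{L}
\cL\psi=\Delta\big(\Delta\psi+\tfrac12\nabla h\cdot\nabla\psi\big)+\big\langle\Ric(\omega)-\ddb h,\ \ddb\psi\big\rangle
\end{equation}
and the inner product is normalized by $\langle\omega,\omega\rangle=m$. The operator $\cL$ differs from the invertible operator $(1-\Delta)^2$ by terms of lower order. Hence it has index zero on each of the H\"older spaces of invariant functions used below.

\section{Admissible bundles}\label{s3}
We recall the setting of \cite{ACGT08,MT11,Tak15}. Let $S$ be a compact local product of constant scalar curvature K\"ahler manifolds $(S_a,\pm\omega_a)$ of dimensions $d_a$, $a\in\mathcal A$. An \textbf{admissible bundle} is $M=\mathbb P(E_0\oplus E_\infty)\to S$, where $E_0,E_\infty$ are projectively flat Hermitian bundles of ranks $d_0+1,d_\infty+1$ with
\[
\frac{c_1(E_\infty)}{d_\infty+1}-\frac{c_1(E_0)}{d_0+1}=\sum_{a\in\mathcal A}\frac{[\omega_a]}{2\pi}.
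\]
Scalar multiplication on $E_0$ gives an action of $\mathbb C^*\supset U(1)$. An admissible class is given by its \textbf{admissible data} $\{x_a\}$, where $0<|x_a|<1$ and $\omega_a/x_a>0$. We enlarge $\mathcal A$ to $\hat{\mathcal A}$ by adding the fiberwise Fubini-Study forms $\omega_0,-\omega_\infty$ of $\mathbb P(E_0),\mathbb P(E_\infty)$, with $x_0=1$ and $x_\infty=-1$. An \textbf{admissible metric} is given by
\begin{equation}\label{adm}
\omega=\sum_{a\in\hat{\mathcal A}}\frac{1+x_az}{x_a}\,\omega_a+dz\wedge\theta,\qquad d\theta=\sum_{a\in\hat{\mathcal A}}\omega_a,\qquad Jdz=\Theta(z)\theta .
\end{equation}
Here $z:M\to[-1,1]$ is the moment map, $\theta$ is a connection form, and $\Theta\in C^\infty([-1,1])$ is positive on $(-1,1)$ with $\Theta(\pm1)=0$ and $\Theta'(\pm1)=\mp2$.

Put $p=\prod_{a\in\hat{\mathcal A}}(1+x_az)^{d_a}$ and $F=p\Theta$. For functions of $z$ we have
\[
2\ddb f=d(\Theta f'\theta),\qquad 2p\Delta f=(Ff')'.
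\]
The Ricci potential is a smooth function of $z$, and
\begin{equation}\label{FP}
F'+\kappa'F=P
\end{equation}
by \cite[Lemma 4.6]{Tak15}. The polynomial $P$ depends only on the class. If $\Scal(\pm\omega_a)=\pm d_as_a$, it satisfies
\[
P'=2p\Big(\sum_{a\in\hat{\mathcal A}}\frac{d_as_ax_a}{1+x_az}-\overline{\Scal}\Big),\qquad P(\pm1)=\mp2p(\pm1).
\]
The metric is GQE exactly when $\kappa'$ is a constant $k$. In this case $\int_{-1}^1Pe^{kz}dz=0$, and $\mathrm{Im}(X)$ is a multiple of the generator of $U(1)$. Such a metric exists if $P$ has exactly one root in $(-1,1)$ \cite[Lemma 4.4]{MT11}.

In the rest of this section, $\hat{\mathcal A}$ has one element. Thus
\[
\omega=r\omega_S+dz\wedge\theta,\qquad r=z+1/x,\qquad p=(1+xz)^d,\qquad 0<x<1 .
\]
We assume that $\Ric(\omega_S)=\delta x\,\omega_S$ with $\delta\in\{0,1\}$, and that $\Scal-\Delta(kz)$ is constant. Our computations are local on $S$, and they do not use the condition $\Theta'(\pm1)=\mp2$. For $n\geq0$, put $W=nx/r$ and
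\begin{align*}
\mathbf a_n(f,g)&=\int_{-1}^1\Big[\Theta^2f''(g''-kg')+W\Theta\Big(f'-\frac fr\Big)\Big(2g'-\frac{2g}r-kg\Big)\\
&\hspace{5cm}+W\Big(W-\frac{2\delta x}{r}\Big)fg\Big]p\,dz,\\
\mathbf b_n(f,g)&=\int_{-1}^1(\Theta f'g'+Wfg)\,p\,dz .
\end{align*}

\begin{lemma}\label{lem:form}
Let $\phi$ be a function on $S$ with $2\Delta_S\phi=-nx\phi$, and take $h=kz$ in \eqref{L}. Then $4\cL(f\phi)=(Tf)\phi$ and $2\Delta(f\phi)=(\Box f)\phi$ for ordinary differential operators $T$ and $\Box$. For $f,g\in C^\infty([-1,1])$,
\[
\int_{-1}^1g\,Tf\,p\,dz=\mathbf a_n(f,g),\qquad-\int_{-1}^1g\,\Box f\,p\,dz=\mathbf b_n(f,g).
\]
\end{lemma}
\begin{proof}
The vertical and horizontal parts of $2\ddb(f\phi)$ have traces $(\Theta f')'\phi$ and $(d\cdot\Theta f'/r-Wf)\phi$. Hence $\Box f=p^{-1}(Ff')'-Wf$, which gives the second formula.

Put $Q=(F'+kF)/p$. Since $\Ric(\omega)=\delta x\omega_S-\ddb\log F$, we have
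\[
\Ric(\omega)-\ddb(kz)=\delta x\,\omega_S-\tfrac12d(Q\theta).
\]
The eigenvalues of this form are $-Q'/2$ and, with multiplicity $d$, $(2\delta x-Q)/2r$. Its trace is constant, so $(pQ')'=d\cdot p(Q-2\delta x)/r^2$. Therefore \eqref{L} gives
\[
Tf=\Box(\Box f+k\Theta f')-p^{-1}(FQ'f')'+W(Q-2\delta x)f/r .
\]
The terms of $pTf$ without $W$ add up to
\[
\big[F(\Theta f''+Qf')'-FQ'f'\big]'=\big[(F\Theta f'')'+kF\Theta f''\big]' .
\]
Since $F\Theta$ vanishes to second order at $\pm1$, they give the first term of $\mathbf a_n$. The terms with $W^2$ or $\delta$ give the third. The remaining terms contribute
\[
\int_{-1}^1\big[F(Wf)'g'+Ff'(Wg)'-kFWf'g+(F'+kF)Wfg/r\big]dz .
\]
Integrating the term with $F'$ by parts and using $W'=-W/r$, we obtain the second term of $\mathbf a_n$.
\end{proof}

Let $\cH$ be the completion of $C^\infty([-1,1],\mathbb C)$ for the squared norm
\[
\int_{-1}^1\big((1-z^2)^2|f''|^2+(1-z^2)|f'|^2+|f|^2\big)dz .
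\]
This is the space of rotationally symmetric $H^2$ functions on $S^2$. When $\Theta'(\pm1)\neq0$, the operator $T$ is the restriction of an elliptic operator on $S^2$, so its weak solutions in $\cH$ are smooth. Let $\cH'$ be the closed span of the Legendre polynomials of degree at least $2$. Since $f\mapsto((1-z^2)^2f'')''$ acts on the one of degree $l$ by $(l-1)l(l+1)(l+2)$, the form $\int(1-z^2)^2|f''|^2$ is coercive on $\cH'$. We use the coordinates
\begin{equation}\label{coord}
f=\alpha/x+\beta z+xf_1,\qquad g=\tilde\alpha/x+\tilde\beta z+xg_1,\qquad f_1,g_1\in\cH'.
\end{equation}

\begin{lemma}\label{lem:limit}
Suppose that $\Theta$ and $k$ depend smoothly on $x$ up to $x=0$, with $\Theta|_{x=0}=1-z^2$ and $k=-\gamma x+O(x^2)$. Put $b=\frac23(\gamma-2)$.
\begin{enumerate}
\item There is $N$ such that $\mathrm{Re}\,\mathbf a_n(f,\bar f)>0$ for all small $x>0$, all $n\geq N$ and all $f\neq0$.
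\item In the coordinates \eqref{coord}, $x^{-2}\mathbf a_n$ and $\mathbf b_n$ are bounded bilinear forms on $\mathbb C^2\oplus\cH'$, smooth in $(x,n)$ up to $x=0$. At $x=0$ they are
\begin{align*}
x^{-2}\mathbf a_n&=\int_{-1}^1(1-z^2)^2f_1''(g_1''+\gamma\tilde\beta)\,dz+n(\beta-\alpha)\big(\tfrac83\tilde\beta+2b\tilde\alpha\big)+2n(n-2\delta)\alpha\tilde\alpha,\\
\mathbf b_n&=\tfrac43\beta\tilde\beta+2n\alpha\tilde\alpha .
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $\hat f=f'-f/r$. For $n\geq4$, Young's inequality gives
\[
\mathrm{Re}\,\mathbf a_n(f,\bar f)\geq\int_{-1}^1\Big[W\Theta|\hat f|^2+\frac{W^2}2|f|^2-\frac{k^2}4\big(\Theta^2|f'|^2+W\Theta|f|^2\big)\Big]p\,dz .
\]
Now use $W\geq nx^2/2$, $k^2\leq Cx^2$ and $|f'|^2\leq2|\hat f|^2+Cx^2|f|^2$.

(2) Substitute \eqref{coord}. No negative power of $x$ remains. At $x=0$ we have $W/x^2=n$, $\hat f=\beta-\alpha$ and $2g'-2g/r-kg=2\tilde\beta+(\gamma-2)\tilde\alpha$. Finally $\int_{-1}^1(1-z^2)dz=4/3$.
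\end{proof}

\section{Periodic solutions on admissible bundles}\label{s4}
Let $d=m-1\geq2$. For $\mu>0$, let $C_\mu$ be the elliptic curve $(\mathbb R/2\pi\mathbb Z)\times(\mathbb R/\mathbb Z)$ with the metric $\mu^{-1}d\vartheta^2+\mu\,d\tilde\vartheta^2$. Put $S=C_\mu\times C_1^{d-1}$, choose a line bundle $L$ with curvature form $\omega_S$, and set
\[
M_\mu=\mathbb P(\mathcal O\oplus L).
\]
From now on $\vartheta$ is the coordinate on the first factor, so that $|d\vartheta|^2=\mu$ on $S$.

Consider the admissible class with datum $x>0$. As $S$ is flat, $P'=-2\overline{\Scal}\,p$ has constant sign, so $P$ has exactly one root in $(-1,1)$. Let $\omega$ be the admissible GQE metric. Its data $\Theta$ and $k$ do not depend on $\mu$. The boundary values of $P$ give $\overline{\Scal}=1+O(x^2)$ and
\[
P=-2z-d\cdot x(1+z^2)+O(x^2).
\]
The implicit function theorem, applied to $\int Pe^{kz}dz=0$, shows that $k$ is smooth in $x$ and $k=-2d\cdot x+O(x^2)$. Thus Lemma \ref{lem:limit} applies with
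\[
\delta=0,\qquad\gamma=2d,\qquad b=\tfrac43(d-1)>0 .
\]

Let $\mathcal X$ and $\mathcal Y$ be the spaces of real functions on $M_\mu$, of class $C^{4,1/2}$ and $C^{0,1/2}$, which depend only on $(z,\vartheta)$. We identify them with spaces of rotationally symmetric functions on $S^2\times S^1$, so they are independent of $\mu$. Write $\mu=nx$ and $c=\tau x^2/2$, and consider
\begin{equation}\label{wave}
\cN(\psi,\hat k,s,n,\tau):=\Scal(\omega_\psi)-\Delta_\psi(\hat kz_\psi-c\,\partial_\vartheta\psi)-s=0 .
\end{equation}
Translations of $S$ lift locally to holomorphic isometries of $\omega$ which preserve $z$. Hence $\cN$ sends small $\psi\in\mathcal X$ into $\mathcal Y$, and it commutes with translations in $\vartheta$. It is smooth in all its variables, since $\mu$ enters only through $|d\vartheta|^2$.

If \eqref{wave} holds, then integration gives $s=\overline{\Scal}$, and the Ricci potential of $\omega_\psi$ is
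\begin{equation}\label{kwave}
\kappa=\hat kz_\psi-c\,\partial_\vartheta\psi .
\end{equation}
Consequently
\begin{equation}\label{orbit}
\omega_t=\omega+\ddb\,\psi(z,\vartheta+ct)
\end{equation}
solves \eqref{flowX} for the vector field with potential $\hat kz$.

Equation \eqref{wave} has the trivial solutions $(0,k,\overline{\Scal},n,\tau)$. There its derivative in $\psi$ is $-\cL_{n,\tau}$, where $\cL_{n,\tau}=\cL-c\Delta\partial_\vartheta$. Write $i=\sqrt{-1}$ and
\[
\mathbf q_{n,\tau}=x^{-2}\mathbf a_n+i\tau\mathbf b_n .
\]
By Lemma \ref{lem:form}, the action of $4x^{-2}\cL_{n,\tau}$ on $f(z)e^{ij\vartheta}$ is represented by the form $\mathbf q_{j^2n,j\tau}$.

\begin{lemma}\label{lem:hopf}
For every small $x>0$, there are $n_x,\tau_x>0$ and $f_*,g_*\in\cH$ with the following properties at $(n,\tau)=(n_x,\tau_x)$.
\begin{enumerate}
\item The kernel of $\cL_{n,\tau}$ in $\mathcal X$ has the basis $1$, $z$, $\mathrm{Re}(f_*e^{i\vartheta})$, $\mathrm{Im}(f_*e^{i\vartheta})$.
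\item We have $\mathbf q_{n,\tau}(\cdot,g_*)=0$. The complex numbers $(\partial_n\mathbf q)(f_*,g_*)$ and $(\partial_\tau\mathbf q)(f_*,g_*)$ are linearly independent over $\mathbb R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(n,\tau)$ range over a compact subset of $(0,\infty)\times\mathbb R$. At $x=0$, the restriction of $\mathbf q_{n,\tau}$ to $\alpha=\tilde\alpha=0$ is triangular, with diagonal blocks $\int(1-z^2)^2f_1''g_1''$ and $\frac43(2n+i\tau)\beta\tilde\beta$. So this restriction is invertible for small $x$. Hence there is a unique $f_*$ with $\alpha=1$ such that $\mathbf q(f_*,\cdot)$ vanishes on $\{\tilde\alpha=0\}$. Likewise there is a unique $g_*$ with $\tilde\alpha=1$ such that $\mathbf q(\cdot,g_*)$ vanishes on $\{\alpha=0\}$.

The function $\Lambda(x,n,\tau)=\mathbf q_{n,\tau}(f_*,g_*)$ is smooth. If $\Lambda\neq0$, then $\mathbf q_{n,\tau}$ is non-degenerate. If $\Lambda=0$, its left and right kernels are $\mathbb Cf_*$ and $\mathbb Cg_*$. The derivatives of $f_*$ and $g_*$ have $\alpha=0$ and $\tilde\alpha=0$, so
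\[
\partial_n\Lambda=(\partial_n\mathbf q)(f_*,g_*),\qquad\partial_\tau\Lambda=(\partial_\tau\mathbf q)(f_*,g_*).
\]

At $x=0$, the vector $f_*$ has $f_1=0$ and $\beta=2n/(2n+i\tau)$. Therefore
\[
\Lambda(0,n,\tau)=\frac{2n}{2n+i\tau}\Big(2n^2-\tau^2+i\tau(3n-b)\Big).
\]
This vanishes exactly when $n=b/3$ and $\tau=\pm\sqrt2\,b/3$. At these points the real Jacobian determinant of the bracket is $6\tau^2\neq0$. The implicit function theorem gives zeros $(n_x,\tau_x)\to(b/3,\sqrt2\,b/3)$ of $\Lambda(x,\cdot,\cdot)$ which satisfy (2).

It remains to examine the Fourier modes $j\geq0$ other than $j=1$. If $j^2n_x\geq N$, there is no kernel by Lemma \ref{lem:limit} (1), since $\mathbf b_n(f,\bar f)$ is real. For the finitely many other $j\geq2$, we have $\Lambda(x,j^2n_x,j\tau_x)\neq0$ for small $x$, because $j^2b/3\neq b/3$. For $j=0$, the equation says that $\int F\Theta f''(g''-kg')dz=0$ for all $g$. This is equivalent to $f''=0$.
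\end{proof}

\begin{lemma}\label{lem:wave}
For every small $x>0$, equation \eqref{wave} has a smooth solution with $n>0$, $c>0$ and $\partial_\vartheta\psi\not\equiv0$.
\end{lemma}
\begin{proof}
We use the method of Crandall-Rabinowitz \cite{CR77}. Put $\psi_*=\mathrm{Re}(f_*e^{i\vartheta})$, and let $\mathcal X'\subset\mathcal X$ be a closed complement of the kernel in Lemma \ref{lem:hopf}. The map
\[
\mathcal G(\varepsilon;\chi,k_1,s_1,n,\tau)=-\varepsilon^{-1}\cN\big(\varepsilon(\psi_*+\chi),\,k+\varepsilon k_1,\,\overline{\Scal}+\varepsilon s_1,\,n,\tau\big),\qquad\chi\in\mathcal X',
\]
extends smoothly to $\varepsilon=0$. There it equals $\cL_{n,\tau}(\psi_*+\chi)+k_1\Delta z+s_1$, and so it vanishes at $(0;0,0,0,n_x,\tau_x)$. Its derivative at this point in the variables other than $\varepsilon$ is a map $\mathcal X'\oplus\mathbb R^4\to\mathcal Y$ of index zero.

Let $(\dot\chi,\dot k_1,\dot s_1,\dot n,\dot\tau)$ be in its kernel. We test the Fourier mode $j=0$ against $g=1$ and $g=e^{kz}$, for both of which $\mathbf a_0(\cdot,g)=0$. The first gives $\dot s_1=0$. The second gives $\dot k_1=0$, since $\int F'e^{kz}dz=-k\int Fe^{kz}dz\neq0$. Testing the mode $j=1$ against $g_*$ gives $\dot n=\dot\tau=0$ by Lemma \ref{lem:hopf} (2). Then $\dot\chi\in\mathcal X'\cap\ker\cL_{n,\tau}=0$.

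Thus the derivative is invertible, and $\mathcal G=0$ can be solved for all small $\varepsilon$, with $\chi=O(\varepsilon)$. For $\varepsilon\neq0$, the function $\psi=\varepsilon(\psi_*+\chi)$ has a non-zero first Fourier mode. It is smooth by elliptic regularity.
\end{proof}

\begin{theorem}\label{thm:per}
Let $m\geq3$, and let $x>0$ be sufficiently small. For some $\mu>0$, the admissible class with datum $x$ on $M_\mu$ contains an admissible GQE metric, and also a $U(1)$-invariant solution of \eqref{flow}, defined for all $t\in\mathbb R$, which is periodic modulo the $\mathbb C^*$-action. Along no sequence of times does this solution converge to a GQE metric in the sense of Cheeger-Gromov.
\end{theorem}
\begin{proof}
Take $\psi$ and $\mu=nx$ from Lemma \ref{lem:wave}. The solution \eqref{orbit} has period $2\pi/c$, and its pullback by a one-parameter subgroup of $\mathbb C^*$ solves \eqref{flow}. The metrics \eqref{orbit} form a compact family, so every Cheeger-Gromov limit is isomorphic to one of them. It suffices to show that none of them is GQE.

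Suppose that one of them is GQE with vector field $X$. After translating $\vartheta$, we may call it $\omega_\psi$. The field $X$ projects to a translation field on $S$. It is tangent to the section with normal bundle $L^{-1}$, because $H^0(S,L^{-1})=0$. Hence the translations which it generates preserve the ample bundle $L$, and they are trivial. So $X$ is vertical and has zeros. It therefore has a potential, which is $\kappa$ by the GQE equation.

Since $\kappa$ is $U(1)$-invariant, so is $X$. A vertical invariant holomorphic field is a constant multiple of the generator of the $\mathbb C^*$-action. By \eqref{kwave}, we get $\partial_\vartheta\psi=a_0+a_1z_\psi$ for constants $a_0,a_1$. We have $z_\psi=\pm1$ on the sections $z=\pm1$, and integrating in $\vartheta$ there gives $a_0=a_1=0$. This contradicts $\partial_\vartheta\psi\not\equiv0$.
\end{proof}

\section{GQE metrics on toric surfaces}\label{s5}
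For $d=1$, the constant $b$ of Section \ref{s4} is zero. We will make it positive by allowing cone angles along the two sections. We first find two GQE metrics with such cone angles. We then deform them to an orbifold with isolated singularities, and finally resolve the singularities.

\subsection{Labelled polygons}
We use the formalism of \cite{Don08}; see \cite{LT13} for GQE metrics in this setting. A \textbf{labelled polygon} is a compact convex polygon $\Sigma=\{\ell_i\geq0\}\subset\mathbb R^2$ with a chosen affine function $\ell_i$ for each edge. A \textbf{toric metric} on $\Sigma$ is a form $\omega=2\ddb\Phi(t_1,t_2)$, where $t_1,t_2$ are the real parts of complex coordinates and the Legendre transform of $\Phi$ satisfies Guillemin's boundary conditions. These say that it differs from $\frac12\sum\ell_i\log\ell_i$ by a smooth function on $\Sigma$, and has positive Hessian in the interior and along the open edges. The moment map is $\nabla\Phi$.

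Near each vertex, $\omega$ defines a smooth $T^2$-invariant K\"ahler metric in a chart in $\mathbb C^2$ with $|w_i|^2=2\ell_i$. We measure functions on $\Sigma$ in the H\"older norms of these charts. The usual elliptic theory then applies, whether or not the normals $d\ell_i$ lie in a lattice.

We regard a linear function $a$ on $\mathbb R^2$ as a Killing potential. The GQE equation is
\begin{equation}\label{toric}
\cN(\psi,a,s):=\Scal(\omega_\psi)-\Delta_\psi a_\psi-s=0 .
\end{equation}
Its derivative has index $3$. The equation is invariant under adding constants to $\Phi$ and translating $(t_1,t_2)$. So at a solution, the kernel of the derivative contains $(\dot\psi,0,0)$ for every affine function $\dot\psi$ of the moment map. We call the solution \textbf{non-degenerate} if the kernel contains nothing else, or equivalently if the derivative is surjective.

\begin{lemma}\label{lem:trap}
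There is a labelled trapezoid with two non-degenerate GQE metrics which have different values of $\osc\kappa$.
\end{lemma}
\begin{proof}
\emph{Step 1: the equation.} Let $x>0$ be small, and write $(z,Y)=\nabla\Phi$. We take the Legendre transform in $t_1$ only, as in LeBrun's ansatz \cite{LeB91}. Put $y=\tanh(x^2t_2)$, and define $u(z,y)$ by
\[
zt_1-\Phi=u(z,y)-x^{-2}(1+xz)\log\cosh(x^2t_2).
\]
Then $Y=(1+xz)y-x^2(1-y^2)u_y$. We set
\[
\varrho=Y_y,\qquad\Theta=1/u_{zz},\qquad F=\varrho\Theta,\qquad\cD=\partial_y(1-y^2)\partial_y .
\]
The metric on the orbit space is $dz^2/\Theta+\varrho\,dy^2/(x^2(1-y^2))$, and the volume measure is $\varrho\,dz\,dy$. Also $\det\nabla^2\Phi=x^2(1-y^2)F$. Hence
\[
2\varrho\Delta f=(Ff_z)_z+x^2\cD f,\qquad\Scal=-\Delta\log\big((1-y^2)F\big).
\]
We add an unknown $\sigma$ to \eqref{toric} and consider
\begin{equation}\label{ext}
\Scal-\Delta(kz+\xi Y)-s-\sigma Y=0 .
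\end{equation}
Multiplied by $-2\varrho$, this becomes
\[
E:=F_{zz}+kF_z+\xi(FY_z)_z+x^2\big[\cD(\log F+\xi Y)-2\big]+2\varrho(s+\sigma Y)=0 .
\]

For $\gamma\in[7,9]$, define $F_0(z)$ by
\[
F_0''-\gamma xF_0'=2x^2-2(1+xz),\qquad F_0(\pm1)=0 .
\]
Put $\Theta_0=F_0/(1+xz)$ and $b=\frac23(\gamma-2)$, and define $c_\pm$ by $\Theta_0'(\pm1)=\mp2c_\pm$. Expanding in $x$ gives $\Theta_0=(1-z^2)(1+\frac12bxz+O(x^2))$. Integrating the equation gives $c_+(1+x)+c_-(1-x)=2-2x^2$. Hence
\begin{equation}\label{angles}
c_+-c_-=bx+O(x^2),\qquad c_++c_-=2-(2+b)x^2+O(x^3).
\end{equation}
A function $u_0(z)$ with $u_0''=1/\Theta_0$ solves $E=0$ with $(k,s,\sigma,\xi)=(-\gamma x,1,0,0)$. It defines a GQE metric on the trapezoid $\Sigma$ with labels
\[
(1\mp z)/c_\pm,\qquad(1+xz\pm Y)/x^2 .
\]
Locally this is a metric as in Section \ref{s3}, over a sphere of curvature $x$. Thus $d=\delta=1$, and the Legendre polynomial $\phi_j(y)$ of degree $j$ has $n=j(j+1)$.

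A small smooth potential $\psi$ on $\Sigma$ is a smooth function of $(z,y)\in[-1,1]^2$. The one-variable Legendre transform turns it into a function $u$ with $u-u_0\in C^\infty([-1,1]^2)$, and $u-u_0=-\psi/2$ to first order.

\emph{Step 2: rescaling.} We write
\[
u=u_0+x^{-2}\alpha(y)+x^{-1}\beta(y)z+v(z,y),
\]
\[
k=x(k_1-\gamma),\qquad s=1+x^2s_1,\qquad\sigma=x^2\sigma_1 .
\]
Here $v=\Pi v$, where $\Pi$ is the $L^2(dz)$-projection onto the orthogonal complement of $1$ and $z$. We impose the normalization
\begin{equation}\label{gauge}
\int_{-1}^1\alpha\,dy=\int_{-1}^1y\alpha\,dy=\int_{-1}^1\beta\,dy=0 .
\end{equation}
These three conditions are independent on the span of $1$, $z$ and $(1+xz)y$. With $A=y-(1-y^2)\alpha'$ and $B=y-(1-y^2)\beta'$, we have
\[
Y=A+xzB-x^2(1-y^2)v_y,\qquad\Theta=\Theta_0/(1+\Theta_0v_{zz}).
\]
We split $E=0$ into the vanishing of
\[
E_1=x^{-2}\int_{-1}^1E\,dz,\qquad E_2=x^{-1}\int_{-1}^1zE\,dz,\qquad E_3=\Pi E .
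\]
At $z=\pm1$ we have $F=0$ and $F_z=\mp2c_\pm\varrho$. Integrating by parts and using \eqref{angles}, we see that $E_1,E_2,E_3$ extend smoothly to $x=0$. At $x=0$, we have $E_3=A'\,\Pi\Theta_{zz}$, which vanishes for $v=0$. For $x=0$ and $v=0$, the other two are given by
\begin{align}
\tfrac12E_1&=\cD(\log A'+\xi A)-2-bB'+(2+b+2s_1+2\sigma_1A)A',\label{E1}\\
\tfrac34E_2&=(2-k_1)A'-2B'-\xi A'B .\label{E2}
\end{align}

\emph{Step 3: the linearization.} Let $\mathcal M_x$ be the derivative of $(E_1,E_2,E_3)$ with respect to $U=(\alpha,\beta,v,k_1,s_1,\sigma_1)$ at $U=0$, $\xi=0$, subject to \eqref{gauge}. It preserves the Legendre modes in $y$, if we assign $k_1,s_1$ to $j=0$ and $\sigma_1$ to $j=1$. By Lemma \ref{lem:form}, its action on $u-u_0=x^{-1}f(z)\phi_j(y)$ is represented by the form $-x^{-2}\mathbf a_{j(j+1)}$ in the coordinates \eqref{coord}.

The operator $\mathcal M_0$ is triangular and invertible on each mode. Indeed, its third component is $-((1-z^2)^2v_{zz})_{zz}$, which determines $v$. The linearization of \eqref{E2} is $2\cD(\alpha-\beta)+k_1$ up to sign, which then determines $k_1$ and $\alpha-\beta$. The linearization of \eqref{E1} is
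\[
-(\cD+2)\cD\alpha-b\cD(\alpha-\beta)+2s_1+2\sigma_1y ,
\]
which finally determines $\alpha$, $s_1$ and $\sigma_1$.

By Lemma \ref{lem:limit} (2), $\mathcal M_x$ is invertible on any fixed finite set of modes when $x$ is small. By elliptic estimates on $S^2$, the inverse on these modes is continuous in $(x,\gamma)$ up to $x=0$, in the $C^\infty$ topology. By Lemma \ref{lem:limit} (1), whose proof is uniform in $\gamma\in[7,9]$, there is no kernel in the modes with $j(j+1)\geq N$. Thus $\mathcal M_x$ is injective for all small $x>0$.

For such $x$, the derivative of \eqref{ext} in $(\psi,k,s,\sigma)$ has index $3$ and a $3$-dimensional kernel, so it is surjective. By the implicit function theorem and elliptic regularity, the nearby solutions of \eqref{ext} which satisfy \eqref{gauge} form a smooth curve $U(\xi)$, depending smoothly on $\gamma$. By uniqueness and the symmetry $y\mapsto-y$, the function $k(\xi)$ is even and $\sigma(\xi)$ is odd. We write
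\[
\sigma_1(\xi)=e_1(x,\gamma)\,\xi+e_3(x,\gamma)\,\xi^3+O(\xi^5).
\]

\emph{Step 4: the coefficients $e_1$ and $e_3$.} The Taylor coefficients $U_l$ of $U(\xi)$ satisfy recursive equations $\mathcal M_xU_l=R_l(x,\gamma;U_1,\dots,U_{l-1})$. By Step 2, $R_l$ is smooth up to $x=0$. By the form of $E$ and induction, $R_l$ and $U_l$ are polynomials in $y$ of degree at most $l$. So only finitely many modes occur in $U_1,U_2,U_3$. By Step 3, these converge as $x\to0$, uniformly in $\gamma$, to the coefficients of the unique formal power series solution at $x=0$.

We compute this formal solution. The equation $E_3=0$ gives $v=0$. We use $A$ as the independent variable; note that $A=B=\pm1$ at $y=\pm1$. Equation \eqref{E2} says that $2B_A+\xi B$ is constant, so
\[
B=\frac{\cosh(\xi/2)-e^{-\xi A/2}}{\sinh(\xi/2)} .
\]
Put $G=(1-y^2)A'$. Then $G=0$ and $G_A=\mp2$ at $A=\pm1$. Moreover $\cD\log A'-2=A'G_{AA}$ and $\cD A=A'G_A$. Dividing \eqref{E1} by $A'$, integrating once and using the boundary values, we get
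\[
G_A+\xi G=bB-(2+b)A+\sigma_1(1-A^2).
\]
We multiply by $e^{\xi A}$ and integrate over $[-1,1]$. The left hand side gives zero, so
\[
\sigma_1\Big(\frac43+\frac{2\xi^2}{15}\Big)=(2+b)\Big(\frac{2\xi}3+\frac{\xi^3}{15}\Big)-b\Big(\xi+\frac{\xi^3}{12}\Big)+O(\xi^5).
\]
Therefore
\[
e_1(0,\gamma)=1-\frac b4=\frac{8-\gamma}{6},\qquad e_3(0,\gamma)=\frac b{80}>0 .
\]

\emph{Step 5: conclusion.} Fix $x>0$ so small that $e_1(x,7)>0>e_1(x,9)$ and $e_3(x,\cdot)>0$ on $[7,9]$. Choose $\gamma$ for which $e_1(x,\gamma)$ is negative and very close to zero. Then $\sigma(\xi)$ has simple zeros at $\xi=0$ and at some $\xi_1>0$, and $\xi_1$ is as small as we like. Both zeros give GQE metrics.

At each of them, the kernel of the full derivative of \eqref{ext} is spanned by the affine functions and the tangent vector of the curve. Since $\sigma'\neq0$, only the affine functions have $\dot\sigma=0$. Hence both metrics are non-degenerate.

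The first metric has $\osc\kappa=2|k(0)|$. For the second, we evaluate $\kappa=kz+\xi_1Y$ at the vertices $(-1,1-x)$ and $(1,-1-x)$. Since $k<0$, we obtain
\[
\osc\kappa\geq2|k(\xi_1)|+2\xi_1=2|k(0)|+2\xi_1+O(\xi_1^2)>2|k(0)| .\qedhere
\]
\end{proof}

\subsection{Passing to a smooth surface}
\begin{lemma}\label{lem:orb}
There is a compact toric orbifold surface with isolated singularities which has two non-degenerate toric GQE metrics in one K\"ahler class, with different values of $\osc\kappa$.
\end{lemma}
\begin{proof}
Every non-zero $\nu\in\mathbb R^2$ is a limit of primitive vectors of the lattices $N^{-1}\mathbb Z^2$ as $N\to\infty$. To see this, suppose for example that $\nu_1>0$. Take primes $q_N$ with $q_N/N\to\nu_1$, and integers $q_N'$ not divisible by $q_N$ with $|q_N'-N\nu_2|\leq2$. Then $(q_N,q_N')/N$ is as required.

Hence the trapezoid $\Sigma$ of Lemma \ref{lem:trap} is a limit of labelled quadrilaterals $\Sigma_N$, with $\ell_i^N\to\ell_i$, whose normals $d\ell_i^N$ are primitive in $N^{-1}\mathbb Z^2$. Each $\Sigma_N$ defines a compact toric orbifold and a K\"ahler class on it \cite{LeT97}. Since the normals are primitive, the singular points can only lie over the vertices.

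Identify $\Sigma$ with $\Sigma_N$ by the projective transformation $\pi_N$ which matches the vertices. Then $\pi_N\to\mathrm{id}$ and $(\ell_i^N\circ\pi_N)/\ell_i\to1$ smoothly. We transport each of the two metrics to $\Sigma_N$ by keeping the smooth part of the Legendre transform of $\Phi$. The resulting K\"ahler structures converge smoothly in the vertex charts. So the maps \eqref{toric} converge locally in $C^1$, as maps between fixed H\"older spaces. The limiting derivatives are surjective. For large $N$, the implicit function theorem therefore gives two non-degenerate solutions on $\Sigma_N$. Their values of $\osc\kappa$ tend to the original ones.
\end{proof}

The next lemma adapts the gluing method of Arezzo-Pacard \cite{AP06}, with a blow-up argument of the kind used in \cite{BR15}. We use the following result of Calderbank-Singer \cite{CS04}; for the asymptotics see \cite[Section 5]{RS05} and \cite[Section 7]{AP06}. Let $\Gamma\subset T^2$ be a finite group acting freely on $\mathbb C^2\setminus\{0\}$. Then the minimal resolution $Z_\Gamma$ of $\mathbb C^2/\Gamma$ has a $T^2$-invariant scalar-flat K\"ahler metric $\omega_\Gamma$ such that, near infinity,
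\[
\omega_\Gamma=\ddb\big(\tfrac12|w|^2+\phi_\Gamma\big),\qquad\nabla^l\phi_\Gamma=O(|w|^{-l})\quad(l\geq1).
\]

\begin{lemma}\label{lem:glue}
Let $M_0$ be a compact toric orbifold surface with isolated singularities, $\Omega_0$ a K\"ahler class, and $M$ the minimal resolution. There are classes $\Omega_\varepsilon$ on $M$ with the following property. For each non-degenerate toric GQE metric $\omega_0\in\Omega_0$ and all small $\varepsilon>0$, the class $\Omega_\varepsilon$ contains a toric GQE metric, whose value of $\osc\kappa$ tends to that of $\omega_0$ as $\varepsilon\to0$.
\end{lemma}
\begin{proof}
\emph{Step 1: approximate solutions.} Let $(a_0,s_0)$ be the data of $\omega_0$ in \eqref{toric}. After rescaling the toric coordinates at a singular point, $\omega_0$ has an invariant potential $\frac12|w|^2+O(|w|^4)$. On the annulus $\sqrt\varepsilon\leq|w|\leq2\sqrt\varepsilon$, we use a radial cutoff to join it to the potential
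\[
\tfrac12|w|^2+\varepsilon^2\big(\phi_\Gamma(w/\varepsilon)-\mathrm{const}\big)
\]
of $\varepsilon^2\omega_\Gamma$. For a suitable constant, the $l$-th derivatives of both corrections to $\frac12|w|^2$ are $O(\varepsilon^{2-l/2})$ on the annulus, for all $l\geq0$. We obtain a toric K\"ahler metric $\omega_\varepsilon$ on $M$. Its class $\Omega_\varepsilon$ is determined by $\Omega_0$ and the areas of the exceptional curves, so it does not depend on $\omega_0$.

Let $R$ be a positive function comparable to $\max(\varepsilon,|w|)$ near the exceptional curves and to $1$ elsewhere. Let $\|f\|_{l,\nu}$ be the usual weighted $C^{l,1/2}$ norm, which controls $R^{i-\nu}|\nabla^if|$ for $i\leq l$ and the correspondingly scaled H\"older seminorm.

Consider \eqref{toric} with background $\omega_\varepsilon$. For a linear function $a$, the function $\Delta a$ is the divergence of a fixed field in the Lie algebra of the complex torus. Divergence is scale invariant, so $\|\Delta a\|_{0,0}\leq C|a|$. Also $\|\Scal(\omega_\varepsilon)\|_{0,0}\leq C$, and $\cN(0,a_0,s_0)$ is supported in $|w|\leq2\sqrt\varepsilon$. Hence
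\begin{equation}\label{err}
\|\cN(0,a_0,s_0)\|_{0,-7/2}\leq C\varepsilon^{7/4}.
\end{equation}

\emph{Step 2: a uniform inverse.} Fix a non-negative bump function $\zeta$ in the interior of the polygon. We restrict to invariant $\psi$ with $\int\zeta\psi\ell=0$ for all affine $\ell$, and use the norm
\[
\|(\psi,a,s)\|=\|d\psi\|_{3,-1/2}+|a|+|s| .
\]
On this space, the operator $\mathcal P_\varepsilon(\psi,a,s)=\cL\psi+\Delta a+s$ has index zero, where $\cL$ is formed with $\omega_\varepsilon$ and $h=a_0$. We claim that
\begin{equation}\label{unif}
\|(\psi,a,s)\|\leq C\|\mathcal P_\varepsilon(\psi,a,s)\|_{0,-7/2}
\end{equation}
with $C$ independent of small $\varepsilon$. Suppose not. Then along a sequence $\varepsilon\to0$ there are triples of norm $1$ whose images tend to $0$.

A subsequence converges, away from the singular points, to a solution of the linearized equation on $M_0$. In the orbifold chart at a singular point, the limit function is a constant plus $O(|w|^{1/2})$. Cutting off a test function at radius $\lambda$ thus produces an error $O(\lambda^{1/2})$. So the equation holds weakly across the point, and the limit is smooth. By non-degeneracy and the normalization, the limit is zero. Thus $a,s\to0$, and $\psi\to0$ in $C^4$ on compact sets away from the singular points.

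Since $\cL$ annihilates constants, the scaled Schauder estimates give
\[
\|d\psi\|_{3,-1/2}\leq C\big(\sup R^{1/2}|\nabla\psi|+\|\cL\psi\|_{0,-7/2}\big).
\]
Hence there are points $q_\varepsilon$ with $R(q_\varepsilon)\to0$ at which $R^{1/2}|\nabla\psi|\geq C^{-1}$. We multiply the metric by $R(q_\varepsilon)^{-2}$, and replace $\psi$ by $R(q_\varepsilon)^{-1/2}(\psi-\psi(q_\varepsilon))$. The terms of \eqref{L} containing $h$ are smaller than the leading terms by a factor $R^2$, so they disappear in the limit. We obtain a non-constant function $\psi$ with
\[
D^*D\psi=0,\qquad\nabla^l\psi=O(|w|^{1/2-l})\quad(l\geq1),\qquad D=\bar\partial\nabla^{1,0}.
\]
It is defined on the flat cone $(\mathbb C^2\setminus\{0\})/\Gamma$ or, up to scale, on $(Z_\Gamma,\omega_\Gamma)$.

On the cone, the singularity is removable as before. Then $\psi$ is biharmonic on $\mathbb C^2$ with sublinear growth, so it is constant.

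On $Z_\Gamma$, the Euclidean bi-Laplacian of $\psi$ is $O(|w|^{-11/2})$. The indicial roots of the bi-Laplacian are integers, so the decay improves to $\nabla^l\psi=O(|w|^{-l})$ for $l\geq1$. Let $\chi$ be a cutoff which passes from $1$ to $0$ on $K_\lambda=\{\lambda\leq|w|\leq2\lambda\}$, and let $\psi_\lambda$ be a value of $\psi$ on $K_\lambda$. Testing the equation against $\chi(\psi-\psi_\lambda)$ gives
\[
\int\chi|D\psi|^2\leq C\|D\psi\|_{L^2(K_\lambda)} .
\]
The right hand side is bounded, so $D\psi\in L^2$. It then tends to zero as $\lambda\to\infty$, so $D\psi=0$. The holomorphic field $\nabla^{1,0}\psi$ decays at infinity, and it vanishes by the theorems of Hartogs and Liouville. Again $\psi$ is constant. This contradiction proves \eqref{unif}, and $\mathcal P_\varepsilon$ is invertible.

\emph{Step 3: the nonlinear equation.} Let $V=(\psi,a-a_0,s-s_0)$. The scale invariant norm $\|\ddb\psi\|_{2,0}$ is at most $C\varepsilon^{-3/2}\|V\|$. While this is small, the derivative of $\cN$ at $V$ differs from $-\mathcal P_\varepsilon$ by at most $C\varepsilon^{-3/2}\|V\|$ in operator norm. Since $7/4>3/2$, the estimates \eqref{err} and \eqref{unif} show that $V\mapsto V+\mathcal P_\varepsilon^{-1}\cN$ is a contraction of a ball of radius $C\varepsilon^{7/4}$. Its fixed point gives a smooth GQE metric. Finally, $\osc\kappa$ is the oscillation of $a$ on the moment polygon. Both $a$ and the polygon converge to those of $\omega_0$.
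\end{proof}

\begin{theorem}\label{thm:toric}
For every $m\geq2$, there is a smooth compact toric manifold of dimension $m$ with two non-isometric torus-invariant GQE metrics $(\omega_1,X_1)$ and $(\omega_2,X_2)$ in the same K\"ahler class. The metric $\omega_2$ is invariant under $\mathrm{Im}(X_1)$, but the flow \eqref{flow} starting from it does not converge to $\omega_1$ in the sense of Cheeger-Gromov.
\end{theorem}
\begin{proof}
For $m=2$, apply Lemma \ref{lem:glue} with the same small $\varepsilon$ to both metrics of Lemma \ref{lem:orb}. The resulting metrics have different values of $\osc\kappa$, so they are not isometric. For $m>2$, take their products with the Fubini-Study metric on $\mathbb{CP}^{m-2}$, which does not change $\kappa$. The field $\mathrm{Im}(X_1)$ lies in the Lie algebra of the torus, so it preserves $\omega_2$. The flow starting from $\omega_2$ is isometric to $\omega_2$ at all times.
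\end{proof}

\section{Convergence for admissible initial metrics}\label{s6}
We return to an arbitrary admissible bundle. We assume only that the class $\Omega$ contains an admissible GQE metric $(\omega_\infty,X)$, with Ricci potential $kz$. The subscript $c$ refers to the canonical admissible metric, for which $\Theta_c=1-z^2$.

Let $v\in C^\infty([-1,1])$ satisfy $\rho:=1+\Theta_cv'>0$. We define a function $z$ on $M$ by
\[
\operatorname{artanh}z+v(z)=\operatorname{artanh}z_c,\qquad\text{that is,}\qquad z_c=\frac{z+\tanh v(z)}{1+z\tanh v(z)} .
\]
With this $z$, formula \eqref{adm} gives a K\"ahler form $\omega[v]=\omega_c+d((z-z_c)\theta)$ for the fixed complex structure $J_c$. It is admissible with $\Theta=\Theta_c/\rho$ (cf.\ \cite[Section 1.4]{ACGT08}). Every admissible $\Theta$ arises in this way. Adding a constant to $v$ pulls back $\omega[v]$ by an element of $\mathbb C^*$. Along a path we have $\partial_t\omega[v]=-d(\Theta\dot v\,\theta)$. Hence $\omega[v]$ solves \eqref{flowX} if
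\begin{equation}\label{vflow}
2\dot v=\kappa'-k .
\end{equation}

By \eqref{FP}, the function $Q=P/p$ is smooth on $[-1,1]$. It has the same boundary values as
\[
Q_0=(d_0+1)(1-z)-(d_\infty+1)(1+z).
\]
Since $F=F_c/\rho$, equation \eqref{FP} also gives $\kappa'=\kappa_c'+Qv'+\rho'/\rho$.

Let $\mathbb S$ be the unit sphere in $\mathbb R^{2d_0+4}\times\mathbb R^{2d_\infty+4}$, and put $z=|\zeta_0|^2-|\zeta_\infty|^2$ at the point $(\zeta_0,\zeta_\infty)\in\mathbb S$. This identifies $C^\infty([-1,1])$, with its topology, with the space of smooth functions on $\mathbb S$ invariant under the two orthogonal groups. For the Riemannian Laplacian and gradient of $\mathbb S$, we have
\[
\tfrac14\Delta_{\mathbb S}v=\rho'+Q_0v',\qquad|\nabla v|^2=4\Theta_c(v')^2,\qquad\rho=1+\tfrac14\nabla z\cdot\nabla v .
\]
So \eqref{vflow} becomes
\begin{equation}\label{sphere}
2\dot v=\frac{\Delta_{\mathbb S}v+Q_0|\nabla v|^2}{4\rho}+\frac{Q-Q_0}{\Theta_c}(\rho-1)+\kappa_c'-k .
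\end{equation}
This is a quasilinear equation with smooth coefficients on a closed manifold, and it is parabolic while $\rho>0$. Thus each admissible initial value has a unique maximal smooth solution, which is again a function of $z$.

\begin{lemma}\label{lem:est}
The solution exists for all $t\geq0$. Moreover, $\rho^{-1}$, $v$ and all derivatives of $v$ are bounded uniformly in $t$.
\end{lemma}
\begin{proof}
The GQE metric gives a stationary solution $v_\infty$. The right hand side of \eqref{sphere} involves neither $t$ nor the undifferentiated $v$, and the condition $\rho>0$ is convex. So $\dot v$ and $v-v_\infty$ satisfy linear parabolic equations without zeroth order term. The maximum principle and \eqref{vflow} give $|v|+|\kappa'|\leq C$.

By \eqref{FP}, we have
\[
F(z)=\int_{\pm1}^zP(s)e^{\kappa(s)-\kappa(z)}ds ,
\]
and so $|F|+|F'|\leq C$. Near each end point $P$ has a fixed sign. Hence $F$ is uniformly comparable to $F_c$ for $|z|\geq1-2\eta$, where $\eta>0$ is fixed.

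Now let $|z_0|\leq1-2\eta$. The bound for $v$ gives
\[
\int_{z_0}^{z_0+\eta}\frac pF\,dz=\int_{z_0}^{z_0+\eta}\Big(\frac1{\Theta_c}+v'\Big)dz\leq C .
\]
Since $F(z)\leq F(z_0)+C|z-z_0|$, this forces a uniform positive lower bound for $F(z_0)$. Thus $C^{-1}\leq\rho\leq C$ everywhere.

Next, $(F-F_c)'=\kappa_c'F_c-\kappa'F=O(F_c)$. Integrating from the nearer end point, we get $F-F_c=O(\Theta_cF_c)$. Hence $v'=(F_c-F)/(\Theta_cF)$ is bounded, and \eqref{sphere} bounds $\Delta_{\mathbb S}v$. So $v$ is bounded in $W^{2,q}(\mathbb S)$ for every $q<\infty$, and it is Lipschitz in $t$. By interpolation, $\nabla v$ is uniformly H\"older continuous in space and time. The Schauder estimates now bound all derivatives, and the solution extends for all time.
\end{proof}

\begin{theorem}\label{thm:conv}
Let $M$ be an admissible bundle and $\Omega$ an admissible class which contains an admissible GQE metric $(\omega_\infty,X)$. For every admissible initial metric in $\Omega$, the solution of \eqref{flowX} exists for all time. It converges exponentially in $C^\infty(M)$ to the pullback of $\omega_\infty$ by an element of $\mathbb C^*$. In particular, this holds whenever $P$ has exactly one root in $(-1,1)$, whatever the size of the admissible data.
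\end{theorem}
\begin{proof}
By Lemma \ref{lem:est}, the linear equation for $v-v_\infty$ on $\mathbb S$ is uniformly parabolic, and its coefficients are uniformly bounded with all derivatives. It has no zeroth order term. So $\max(v-v_\infty)$ does not increase and $\min(v-v_\infty)$ does not decrease. By the parabolic Harnack inequality, their difference decreases by a fixed factor in each unit of time. Hence $v-v_\infty$ converges exponentially to a constant $v_0$. By the Schauder estimates, the convergence holds in every $C^l$ norm. The explicit formula for $\omega[v]$ then shows that $\omega[v]\to\omega[v_\infty+v_0]$ exponentially in $C^\infty(M)$.
\end{proof}

\end{document}
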